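\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of connectivity of spheres]{A short proof of the optimal connectivity of spheres in the curve graph in low and medium complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heinonen, Klein-Seetharaman and Sun proved that every sphere in the curve graph of $\Sigma_{2,0}$, $\Sigma_{1,3}$ or $\Sigma_{0,6}$ is connected, and that for $\Sigma_{0,5}$ and $\Sigma_{1,2}$ any two consecutive spheres have connected union. We give a short direct proof, based on the Farey graph and the Lipschitz property of subsurface projections. It needs neither the Bounded Geodesic Image Theorem nor any earlier result on spheres. We also recover their description of the sphere of radius $2$.
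\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Write $\Sigma=\Sigma_{g,n}$ for the connected orientable surface of genus $g$ with $n$ punctures, and $\xi(\Sigma)=3g-3+n$ for its complexity. The surface has
\begin{itemize}
\item \emph{low complexity} when $\xi(\Sigma)=2$, so it is $\Sigma_{0,5}$ or $\Sigma_{1,2}$;
\item \emph{medium complexity} when $\xi(\Sigma)=3$, so it is $\Sigma_{0,6}$, $\Sigma_{1,3}$ or $\Sigma_{2,0}$.
\end{itemize}
A \emph{curve} is an isotopy class of essential non-peripheral simple closed curves. The curve graph $\C\Sigma$ is the connected graph whose vertices are the curves and whose edges join distinct disjoint curves. Given a center $c\in\C\Sigma$, let $S_r=S_r(c)$ be the set of vertices at distance $r$ from $c$. A set of vertices is called connected when the subgraph it induces is.

We give new proofs of the three theorems of \cite{HKS}.

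\begin{theorem}\label{low}
If $\Sigma$ has low complexity, then $S_r(c)\cup S_{r+1}(c)$ is connected for every $c\in\C\Sigma$ and every $r\geq0$.
\end{theorem}

\begin{theorem}\label{medium}
If $\Sigma$ has medium complexity, then $S_r(c)$ is connected for every $c\in\C\Sigma$ and every $r\geq0$.
\end{theorem}

\begin{theorem}\label{two}
If $\Sigma$ has low complexity, then for every $c\in\C\Sigma$ the set $S_2'(c)$ of non-isolated vertices of $S_2(c)$ is connected.
\end{theorem}

\subsection{Previous results}

Wright \cite[Theorem 1.1]{Wright} showed that three consecutive spheres have connected union when $\xi=2$, that two suffice when $\xi=3$, and that one suffices when $\xi\geq4$. Heinonen, Klein-Seetharaman and Sun \cite{HKS} obtained Theorems \ref{low} and \ref{medium} by modifying Wright's paths with the Bounded Geodesic Image Theorem. In low complexity they use several of his lemmas on $\C\Sigma_{0,5}$. In medium complexity they start from his connectivity theorem for two consecutive spheres in an auxiliary graph of essentially non-separating curves. None of these results is assumed here.

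We do use several ideas from the two papers. From \cite{Wright} come the induction on the radius by pushing paths outward, the use of pentagons, large twists and unique backtracking, and the idea of walking far out among the neighbors of a curve so as to apply a result in lower complexity (see \cite[Lemma 7.2]{Wright}, and also \cite[Section 3]{CP}). From \cite{HKS} come the idea of admitting all curves in medium complexity, and the lifting of Farey paths in Lemma \ref{lift}, which is used there only to study $S_2$. Bounding a projection along a path of bounded length is the ``short-cut'' argument of \cite[Section 1.5]{MM}.

\subsection{Organization of the proof}

The main new point is that lifted Farey paths give all the detours needed in low complexity. To get around $z\in S_r$, we lift a Farey path from $S_1(z)$ to $S_2(z)$ and twist it about $z$. The detour is at distance $2$ from $z$, so it cannot go beyond $S_{r+2}$. This upper bound, which is what \cite{HKS} has to add to \cite{Wright}, is therefore automatic. Two rounds of the same detour prove Theorem \ref{low}, and edges inside $S_r$ need no separate treatment.

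In medium complexity we induct in $\C\Sigma$ itself. The only troublesome curves are those that cut $\Sigma$ into two pieces of complexity $1$, and each can be removed from a path in one move. This makes the auxiliary graph and its connectivity theory unnecessary.

Section \ref{sec:proj} records two consequences of the Lipschitz property. Sections \ref{sec:low}, \ref{sec:medium} and \ref{sec:two} prove the three theorems in order.

\subsection{Motivation}

Connectivity of spheres is a statement about the fine geometry of $\C\Sigma$, and it is natural to ask how much coarse geometry it requires. The proof below uses no form of hyperbolicity. We work at one radius at a time, so projection bounds that depend on the radius are enough.

\section{Subsurface projections}\label{sec:proj}

Let $\xi(\Sigma)\geq2$, fix a center $c$, and put $|v|=d(c,v)$. Paths may repeat vertices.

A \emph{piece} of a multicurve $Q$ is a component of $\Sigma-Q$ that is not a pair of pants; we regard it as a punctured surface. The complexities of the pieces are positive and add up to $\xi(\Sigma)-\#Q$. If a piece $Y$ has complexity $1$, then $\C Y$ means the Farey graph, whose edges join curves that intersect minimally. This graph has infinite diameter.

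Let $Y$ be a piece or an annulus about a curve. A curve \emph{misses} $Y$ if it can be isotoped off $Y$, and \emph{cuts} $Y$ otherwise. A curve $v$ cutting $Y$ has a nonempty projection $\rho_Y(v)\subset\C Y$, equal to $\{v\}$ if $Y$ is a piece and $v\in\C Y$. The quantity $d_Y(u,v)=\operatorname{diam}(\rho_Y(u)\cup\rho_Y(v))$ satisfies the triangle inequality. We use two elementary facts \cite[Lemma 2.3 and Section 2.4]{MM}.
\begin{itemize}
\item[(P1)] There is a constant $K$ such that $d_Y(u,v)\leq K$ whenever $u,v$ both cut $Y$ and $d(u,v)\leq1$.
\item[(P2)] If $Y$ is the annulus about $z$, then $v$ cuts $Y$ exactly when $d(v,z)\geq2$. In that case $d_Y(v,T_z^nv)\to\infty$ as $n\to\infty$, where $T_z$ is the Dehn twist.
\end{itemize}
By (P1), if all vertices of some geodesic from $c$ to $v$ cut $Y$, then
\begin{equation}\label{lip}
d_Y(c,v)\leq K(|v|+1).
\end{equation}

\begin{lemma}\label{twist}
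Let $d(v,z)\geq2$. For all large $n$, every geodesic from $c$ to $T_z^nv$ has a vertex $w$ with $d(w,z)\leq1$.
\end{lemma}

\begin{proof}
If $|z|\leq1$, take $w=c$. Otherwise $c$ cuts the annulus $Y$ about $z$, and $d_Y(c,T_z^nv)\to\infty$ by (P2). Since $|T_z^nv|\leq|z|+d(z,v)$, inequality \eqref{lip} fails for $T_z^nv$ when $n$ is large.
\end{proof}

We say that \emph{almost every} $x\in\C Y$ has a property if the exceptions form a bounded subset of $\C Y$.

\begin{lemma}\label{generic}
Let $Y$ be a piece, and suppose $|w|\geq m$ for every curve $w$ that misses $Y$. Then $|x|>m$ for almost every $x\in\C Y$.
\end{lemma}

\begin{proof}
Suppose $x\in\C Y$ and $|x|\leq m$. On a geodesic from $c$ to $x$, each vertex $w\neq x$ has $|w|<m$ and hence cuts $Y$. So does $x$. Thus $d_Y(c,x)\leq K(m+1)$ by \eqref{lip}.
\end{proof}

\section{Low complexity}\label{sec:low}

The graphs $\C\Sigma_{1,2}$ and $\C\Sigma_{0,5}$ are isomorphic \cite[Lemma 2.1]{Luo}, so we take $\Sigma=\Sigma_{0,5}$.

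\subsection{Organization}

Lemma \ref{lift} builds a path around a vertex, Lemma \ref{detour} twists it away from $c$, and the theorem follows by induction on the radius.

\subsection{Definitions}

A \emph{backtrack} of $z\in S_r$ is a neighbor of $z$ in $S_{r-1}$, where $S_{-1}=\emptyset$.

Each curve $z$ bounds a twice-punctured disk. The half twist $\tau_z$ in this disk satisfies $\tau_z^2=T_z$ and fixes $z$ and all its neighbors. These neighbors are the curves of the four-holed sphere on the other side of $z$. Thus $S_1(z)$ is the vertex set of a Farey graph, in which $x,x'$ are \emph{Farey neighbors} if their intersection number $i(x,x')$ is $2$. A path in this graph is a \emph{Farey path}. We need three standard facts.
\begin{itemize}
\item[(F1)] Two distinct curves of $S_1(z)$ intersect, and $z$ is their only common neighbor in $\C\Sigma$.
\item[(F2)] For $x\in S_1(z)$, the group $\langle\tau_x\rangle$ is transitive on the Farey neighbors of $x$ in $S_1(z)$.
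\item[(F3)] The Farey graph is connected, and stays so when any one vertex is deleted.
\end{itemize}
Fact (F1) holds because the two curves fill the four-holed sphere. For the others, label the curves by slopes so that $x=\infty$. The Farey neighbors of $x$ are then the integers. The half twist $\tau_x$ shifts them by one, and they form a line along which any Farey path through $x$ can be rerouted.

\subsection{Pentagons and lifted paths}

Place the punctures $1,\dots,5$ in order on a circle, and let $[jk]$ be the curve surrounding the arc between consecutive punctures $j,k$. The curves
\begin{equation}\label{pentagon}
(z,x,v,v',x')=([12],[34],[51],[23],[45])
\end{equation}
form a $5$-cycle in $\C\Sigma$ whose non-consecutive vertices intersect twice. Its images under homeomorphisms are called \emph{pentagons}. By change of coordinates, any ordered pair of curves intersecting twice is the image of $([34],[45])$ under a homeomorphism. With (F1), this shows that any Farey neighbors $x,x'\in S_1(z)$ lie in a pentagon $(z,x,v,v',x')$.

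\begin{lemma}\label{lift}
For every Farey path $x_0,\dots,x_k$ in $S_1(z)$, there is a path $v_0,\dots,v_k$ in $\C\Sigma$ with $v_j$ adjacent to $x_j$ and $i(v_j,z)=2$ for all $j$.
\end{lemma}

\begin{proof}
Let $v_0$ be any Farey neighbor of $z$ in $S_1(x_0)$. Given $v_j$, choose a pentagon $(z,x_j,v,v',x_{j+1})$. Both $v$ and $v_j$ are Farey neighbors of $z$ in $S_1(x_j)$, so $v_j=\tau_z^nv$ for some $n$ by (F2). Since $\tau_z$ fixes $z$ and $x_{j+1}$, we can take $v_{j+1}=\tau_z^nv'$.
\end{proof}

\subsection{Main lemma}

\begin{lemma}\label{detour}
Let $z\in S_r$, and let $x_0,\dots,x_k$ be a Farey path in $S_1(z)$. There is a path $x_0,v_0,v_1,\dots,v_k,x_k$ in $\C\Sigma$ such that, for each $j$, either
\begin{enumerate}
\item[(a)] $v_j\in S_{r+1}\cup S_{r+2}$, or
\item[(b)] $v_j\in S_r$, $x_j\in S_{r-1}$, and $x_j$ is the only backtrack of $v_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
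Take the path from Lemma \ref{lift} and apply a large power of $T_z$. This fixes $z$ and each $x_j$, so the resulting path $v_0,\dots,v_k$ still satisfies that lemma. By Lemma \ref{twist}, every geodesic from $c$ to any $v_j$ now has a vertex $w$ with $d(w,z)\leq1$.

Since $d(v_j,z)=2$, we have $|v_j|\leq r+2$. Suppose (a) fails, so that $|v_j|\leq r$. Take any geodesic from $c$ to $v_j$, and a vertex $w$ on it as above. Then $w\neq v_j$, so
\[
r-1\leq|w|<|v_j|\leq r.
\]
Hence $v_j\in S_r$, and $w\in S_{r-1}$ is the penultimate vertex of the geodesic. In particular $w\neq z$, so $w$ is a common neighbor of $z$ and $v_j$. By (F1), $w=x_j$. Every backtrack of $v_j$ is the penultimate vertex of some geodesic from $c$, so (b) holds.
\end{proof}

\subsection{Proving Theorem \ref{low}}

\begin{proof}[Proof of Theorem \ref{low}]
The set $S_0\cup S_1$ is connected. Suppose $S_r\cup S_{r+1}$ is connected. Then any two vertices of $S_{r+1}\cup S_{r+2}$ are joined by a path in $S_r\cup S_{r+1}\cup S_{r+2}$. Wherever this path has a segment $x,z,y$ with $z\in S_r$, we may choose a Farey path from $x$ to $y$ in $S_1(z)$ and replace the segment by the detour of Lemma \ref{detour}. We do so in two rounds.

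First replace, one at a time, the occurrences of vertices $z\in S_r$ with more than one backtrack, using any Farey paths. By Lemma \ref{detour}, no new such vertices appear.

Now each $z\in S_r$ on the path has at most one backtrack. Its predecessor $x$ and successor $y$ are not in $S_{r-1}$, so by (F3) they are joined by a Farey path in $S_1(z)$ that avoids $S_{r-1}$. For this Farey path, case (b) cannot occur. Replacing the remaining occurrences in this way, one at a time, gives a path in $S_{r+1}\cup S_{r+2}$.
\end{proof}

\section{Medium complexity}\label{sec:medium}

In this section $\xi(\Sigma)=3$.

\subsection{Organization}

We use Theorem \ref{low} to show that, apart from one kind of curve, each $z\in S_r$ has a connected set of neighbors in $S_{r+1}$. We then push paths from $S_r\cup S_{r+1}$ into $S_{r+1}$.

\subsection{Bisecting curves}

Call a curve \emph{bisecting} if it has two pieces, each of complexity $1$. Any other curve has a single piece, of complexity $2$; these other curves are called essentially non-separating in \cite{Wright}. A pair of adjacent curves always has a single piece, of complexity $1$.

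To apply Lemma \ref{generic} we use two observations, valid on any surface.
\begin{itemize}
\item[(M1)] A curve missing a piece $Y$ is equal or adjacent to each curve that borders $Y$.
\item[(M2)] If $Y$ is the only piece of $Q$ and all curves of $Q$ border $Y$, then only the curves of $Q$ miss $Y$.
\end{itemize}
The first is immediate. For the second, a curve missing $Y$ is disjoint from $Q$ by (M1), and the other components of $\Sigma-Q$ are pants, which contain no non-peripheral curves.

\subsection{Definition and connectivity of $A(z)$}

For $z\in S_r$, put $A(z)=S_1(z)\cap S_{r+1}$.

\begin{proposition}\label{link}
If $z\in S_r$ is not bisecting, then $A(z)$ is connected.
\end{proposition}

\begin{proof}
Let $U$ be the piece of $z$, so that $\C U$ is the subgraph induced by $S_1(z)$. Let $\delta$ denote the distance in $\C U$ from some fixed vertex. Only $z$ misses $U$, so by Lemma \ref{generic} the set $\Omega=\{x\in\C U:\delta(x)\geq R\}$ lies in $A(z)$ for some integer $R>0$. This set is connected: each of its vertices can be joined within $\Omega$ to $\{\delta=R\}$, and $\{R\leq\delta\leq R+1\}$ is connected by Theorem \ref{low}.

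It now suffices to show that each $x\in A(z)$ has a neighbor $x'\in A(z)$ with $\delta(x')>\delta(x)$, since repeating this step leads into $\Omega$. Let $V\subset U$ be the piece of $z\cup x$. It is a component of $U-x$, so $x$ borders it. We apply Lemma \ref{generic} to $V$ twice.
\begin{itemize}
\item In $U$, only $x$ misses $V$, by (M2). Hence $\delta(x')>\delta(x)$ for almost every $x'\in\C V$.
\item In $\Sigma$, every $w$ missing $V$ has $|w|\geq|x|-1=r$, by (M1). Hence $|x'|>r$ for almost every $x'\in\C V$.
\end{itemize}
As $\C V$ has infinite diameter, some $x'$ satisfies both inequalities. It is adjacent to $x$ and to $z$, so it is the required neighbor.
\end{proof}

\subsection{Proving Theorem \ref{medium}}

\begin{proof}[Proof of Theorem \ref{medium}]
The set $S_0$ is connected. Suppose $S_r$ is connected. Then any two vertices of $S_{r+1}$ are joined by a path in $S_r\cup S_{r+1}$, which we modify in three steps.

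\emph{Step 1: remove the bisecting curves in $S_r$.} Let $x,z,y$ be a segment with $z\in S_r$ bisecting. If $x$ and $y$ lie in different pieces of $z$, they are adjacent, and we delete $z$. Otherwise let $V$ be the piece containing neither. By (M1), Lemma \ref{generic} applies to $V$ with $m=r-1$ and gives $z'\in\C V$ with $|z'|\geq r$. This curve is adjacent to $x$, $y$ and $z$, so it lies in $S_r\cup S_{r+1}$ and can replace $z$. It is not bisecting, because one component of $\Sigma-z'$ contains the two disjoint curves $z$ and $x$. Repeating this, we remove all bisecting curves in $S_r$.

\emph{Step 2: remove the edges in $S_r$.} Let $z,z'\in S_r$ be consecutive on the path, and let $V$ be the piece of $z\cup z'$. Since $z$ is not bisecting, $V$ is obtained by cutting the single piece of $z$ along $z'$, so $z'$ borders $V$. By symmetry, so does $z$. By (M2) and Lemma \ref{generic}, some $x\in\C V$ has $|x|>r$. It is adjacent to $z$ and $z'$, hence lies in $S_{r+1}$, and we insert it between them.

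\emph{Step 3: remove the remaining vertices in $S_r$.} Each $z\in S_r$ on the path is now non-bisecting, with its predecessor and successor in $A(z)$. By Proposition \ref{link} we can join these within $A(z)$, bypassing $z$. The resulting path lies in $S_{r+1}$.
\end{proof}

\section{Structure of $S_2$ in low complexity}\label{sec:two}

We again take $\Sigma=\Sigma_{0,5}$. As in \cite{HKS}, we need one further fact: non-consecutive vertices of an induced $5$-cycle in $\C\Sigma$ intersect twice \cite[Lemma 4.2]{Luo}. In place of the monodromy computation of \cite{HKS}, we use an orbit argument in the manner of Putman \cite{Putman}.

\begin{proof}[Proof of Theorem \ref{two}]
For $y\in S_1$, let $E_y$ be the set of Farey neighbors of $c$ in $S_1(y)$. By (F1), $\C\Sigma$ has no triangles. So two adjacent vertices of $S_2$, their backtracks, and $c$ form an induced $5$-cycle. It follows that $S_2'\subset\bigcup_{y\in S_1}E_y$.

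Choose coordinates so that $(c,x,v,v',x')$ is the pentagon \eqref{pentagon}. The group $G=\langle\tau_x,\tau_{x'}\rangle$ fixes $c$. Since $\tau_x$ fixes $v$ and $\tau_{x'}$ fixes $v'$, the edge $\{v,v'\}$ meets its image under each generator and each inverse. By induction on word length, $X=Gv\cup Gv'$ is a connected subset of $S_2'$. It remains to show that $X$ contains every $E_y$.

The half twists $\tau_x,\tau_{x'}$ are the standard generators of the braid group of the thrice-punctured disk bounded by $c$. So $G$ is transitive on $S_1$, fixes the punctures $1$ and $2$, and contains $(\tau_x\tau_{x'})^3=T_c=\tau_c^2$. By transitivity, we need only show $E_x\subset X$.

By (F2), $E_x=\{\tau_c^nv:n\in\mathbb{Z}\}$. The curve $\tau_c^nv$ surrounds the punctures $5,1$ for even $n$, and $5,2$ for odd $n$. Choose $g\in G$ with $gx'=x$. Then $gv'$ lies in $E_x$ and surrounds the puncture $2$, so $gv'=\tau_c^nv$ with $n$ odd. The $\langle\tau_c^2\rangle$-orbits of $v$ and $gv'$ therefore cover $E_x$, and both lie in $X$.
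\end{proof}

\end{document}
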